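# One-sided supercondensation of neutral vortices in a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutral system of point vortices in a disc forms a macroscopic dipole at negative temperature, and its two clusters are expected to shrink to points as the energy $E$ diverges. We prove that this does not happen in the microcanonical mean field theory, and we determine what happens instead at every angular momentum $L$. Exactly one species collapses, while the other keeps a smooth density. For $L\neq0$ the collapsing species has the sign opposite to $L$. At $L=0$ the choice is spontaneous, so the remaining symmetry of the dipole is broken and the pattern rotates. An explicit angular momentum $L_*\simeq0.705$ separates two regimes. For $|L|>L_*$ the inverse temperature approaches the supercondensation value $-2$ from above. For $|L|<L_*$ it approaches from below, the specific heat is negative at all sufficiently high energies, and the canonical and microcanonical ensembles are inequivalent. The results concern global entropy maxima, and no symmetry is assumed.

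## I. Introduction

Vortices confined to a bounded planar region have a phase space of finite volume. Onsager deduced that at high energy their temperature is negative and like-sign vortices gather into clusters [1]. Joyce and Montgomery turned this argument into a maximum entropy principle [2], and giant clusters have since been observed in Bose-Einstein condensates [3]. For a neutral system in a disc at zero angular momentum, Yu, Billam, Nian, Reeves and Bradley [4] found that clustering begins at inverse temperature $\beta_c\simeq-1.835$, with the continuous growth of a symmetric dipole. They took this phase to end at $\beta_s=-2$ in *supercondensation* [5], with two point-like clusters a distance $d_s=2(\sqrt5-2)^{1/2}$ apart. They obtained a positive specific heat at both ends of the phase, and suggested that the ensembles may be equivalent.

The high-energy part of this picture assumes that both clusters contract together. To leading order, however, the entropy cost of storing energy does not depend on how the energy is divided between them. Which division is most probable? How does the answer depend on angular momentum, and what is the specific heat of the resulting state?

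Here we answer these questions rigorously within mean field theory. We first reduce the limit $E\to\infty$ to a variational problem that admits point masses, and show that a pair of point clusters is never its solution. We then prove that only one optimal configuration can be non-rotating. This rigidity fixes the sense of rotation at every other angular momentum. The sense of rotation determines the side from which $\beta$ approaches $\beta_s$, and an approach from below forces a negative specific heat.

## II. Background

### A. High-energy vortex states

For vortices of one sign, the high-energy limit was studied by Smith and O'Neil [6] and by Caglioti, Lions, Marchioro and Pulvirenti [7]. Whether $\beta$ falls below $\beta_s$ depends on the domain, through a criterion of Chang, Chen and Lin [8]. Convexity of the entropy was proved for a class of such domains in Ref. [9]. Our trial states and our temperature formula are two-species counterparts of constructions in Refs. [8,10]. A single species interacting with a pinned vortex is treated in Ref. [11].

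For neutral systems, the competition between dipoles and monopoles is known from the linearized theory [12] and from studies of spontaneous spin-up [13]. Ao, Jevnikar and Yang [14] constructed solutions of the two-species equation in which only one species blows up, with the other held at subcritical mass.

Closest to the present work, Xiong, Chen and Yu [15] studied states in the disc that are assumed to be axisymmetric and non-rotating. They found that this family tends to a central point cluster surrounded by the density
$$
n_*(r)=\frac{18r^4}{\pi(2+r^6)^2}, \tag{1}
$$
with angular momentum of magnitude
$$
L_*=\int r^2n_*=6\int_0^1\frac{dx}{2+x^3}-2=3\sum_{j\ge0}\frac{(-1/2)^j}{3j+1}-2\simeq0.705. \tag{2}
$$
The profile (1) and the number (2) are theirs. We show that this state has the largest limiting entropy over all shapes and all angular momenta, and that $L_*$ is a thermodynamic threshold.

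### B. Mean field model

We use the units of Ref. [4] and write $z=re^{i\theta}$ for a point of the unit disc $\Omega$. The Green's function is
$$
\phi(z,z')=2\ln\left|\frac{1-z\bar z'}{z-z'}\right|\ge0 .
$$
We write $\phi\mu=\int\phi(\cdot,z')\,d\mu(z')$ and $\langle\mu,\mu'\rangle=\int\phi\mu\,d\mu'$, so that $\nabla^2\phi\mu=-4\pi\mu$.

A state is a pair $(n_+,n_-)$ of probability densities. It has vorticity $\sigma=n_+-n_-$, stream function $\psi=\phi\sigma$, and
$$
E=\tfrac12\langle\sigma,\sigma\rangle,\qquad L=\int r^2\sigma,\qquad S=-\sum_\pm\int n_\pm\ln(\pi n_\pm).
$$
An *equilibrium* is a global maximizer of $S$ at fixed $E$ and $L$, and $S(E,L)$ is its entropy. At high energy every equilibrium has the form
$$
n_\pm=\exp(\mp\beta\psi\mp\alpha r^2+\gamma_\pm) \tag{3}
$$
(Appendix B). This pattern rotates rigidly with angular velocity $2\alpha/\beta$.

*Conjugation* is the exchange $n_+\leftrightarrow n_-$. It preserves $E$, $S$ and $\beta$, and reverses $L$ and $\alpha$. We write $A\asymp B$ when $A/B$ stays between two positive constants.

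## III. Supercondensed phases

This section and the next establish the following result.

**Theorem.** *Fix $L\in(-1,1)$. Equilibria exist for all large $E$, and the limit $\Phi(L)=\lim_{E\to\infty}[S(E,L)+2E]$ exists.*

*(i) Every sequence of equilibria with $E\to\infty$ has a subsequence along which one density converges weakly to an interior point mass and the other converges uniformly to a smooth density. The positive species collapses if $L<0$, and the negative species if $L>0$. At $L=0$ both cases occur.*

*(ii) $\Phi$ is even, strictly increasing on $[0,L_*]$ and strictly decreasing on $[L_*,1)$, with $\Phi(L_*)=2+\ln(4/27)$. At $|L|=L_*$ the limit state is $(\delta_0,n_*)$ or its conjugate. These are also the only limits when the constraint on $L$ is dropped.*

*(iii) The mean square radius $\ell^2$ of the collapsing cluster about its centroid satisfies $\ell^2\asymp Ee^{-2E}$. If $|L|\ne L_*$, then $|\alpha|\asymp1$ and*
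$$
\beta+2=2\,\mathrm{sgn}(|L|-L_*)\,|\alpha|\,\ell^2\,[1+o(1)]. \tag{4}
$$

*(iv) If $|L|<L_*$, then $S(E,L)$ is strictly convex in $E$ for all sufficiently large $E$.*

### A. Variational problem at infinite energy

The combination $F=S+2E$ can be written as
$$
F=f(n_+)+f(n_-)-2\langle n_+,n_-\rangle,\qquad f=1-K-2R, \tag{5}
$$
where
$$
K(n)=1+\int n\ln(\pi n)+2\iint n(z)n(z')\ln|z-z'|,\qquad R(n)=\sum_{k\ge1}\frac1k\left|\int z^k n\right|^2 .
$$
The logarithmic Hardy-Littlewood-Sobolev inequality [16] states that $K\ge0$.

We extend Eq. (5) to probability measures on the closed disc. We set $K=0$ for a point mass, and $K=\infty$ for every other measure of infinite entropy. Thus
$$
f\le1,\qquad f(\delta_a)=1+2\ln(1-|a|^2).
$$
Appendix A proves three facts about weak convergence.

1. Each of the three terms of $F$ is upper semicontinuous.
2. If $f(n_k)$ is bounded below and the limit of $n_k$ is not a point mass, then the entropy of $n_k$ is eventually bounded.
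3. Sets on which the entropy is bounded below by a fixed constant are compact, and the energy is continuous on them.

Define
$$
\Phi_+(L)=\max\Big\{F(\delta_a,\mu):\ |a|^2-\int r^2d\mu=L\Big\}. \tag{6}
$$
By semicontinuity the maximum is attained, and $\Phi_+$ is upper semicontinuous on $[-1,1]$. It is finite on $(-1,1)$ and equals $-\infty$ at $\pm1$. We call any maximizer a *condensate*. Its second component $\mu$ is either a density or a point mass.

### B. Constrained variations of a condensate

Rotate the condensate so that $a\ge0$.

*Diffuse second component.* Let $\mu=n$ be a density. Its potential $\phi n$ is bounded (Appendix A). Since $\langle n',n'\rangle\ge2\langle n,n'\rangle-\langle n,n\rangle$, the density $n$ also maximizes
$$
-\int n'\ln(\pi n')+2\int(\phi n-\phi\delta_a)\,n'
$$
at fixed $\int r^2n'$. The unique maximizer of this functional is a Gibbs density, so
$$
n=\exp(2\phi n-2\phi\delta_a+\alpha r^2+\gamma) \tag{7}
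$$
for some $\alpha$ and $\gamma$. By elliptic regularity, $n$ is $|z-a|^4$ times a smooth positive function. The deformation $n_t\propto ne^{tr^2}$ satisfies, at $t=0$,
$$
\frac{dL}{dt}\ne0,\qquad \frac{dF}{dt}=\alpha\frac{dL}{dt}. \tag{8}
$$

If $a>0$, then $n$ is even in $\theta$ and nondecreasing for $0<\theta<\pi$. To see this, rearrange $n$ on each circle into a function of that form. The entropy and $L$ are unchanged. Since $\phi$ decreases strictly with angular separation, $\langle n,n\rangle$ does not decrease, by the Riesz inequality on the circle [17]. For the same reason $\langle\delta_a,n\rangle$ strictly decreases unless $n$ was already rearranged.

*Point-like second component.* Let $\mu=\delta_b$. The same monotonicity of $\phi$ lets us take $b\le0\le a$, with $b\ne a$. As deformation we use the Möbius map $M_t(z)=(z+t)/(1+tz)$. It preserves $\phi$, and it changes $F$ by $\int\ln|M_t'|^2\,d(n_++n_-)$ for densities and point masses alike. Hence Eq. (8) holds with
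$$
\alpha=-\frac{2(a+b)}{a(1-a^2)-b(1-b^2)}. \tag{9}
$$
Because $L=(a-b)(a+b)$, this $\alpha$ has the sign of $-L$.

In both cases Lagrange's rule makes $F-\alpha L$ stationary in $a$. Define
$$
w(z)=4\ln|1-az|-2\phi\mu(z)-\alpha r^2+\text{const},\qquad w(a)=0 .
$$
Stationarity and the vanishing of $\mu$ at $a$ give
$$
\nabla w(a)=0,\qquad \nabla^2w(a)=-4\alpha. \tag{10}
$$

### C. Instability of the point dipole

We now spread $\delta_a$ into the density
$$
n_\epsilon=\frac{U_{\epsilon,a}\,e^{w}}{Z_\epsilon},\qquad U_{\epsilon,a}(z)=\frac{\epsilon^2}{\pi(\epsilon^2+|z-a|^2)^2},\qquad Z_\epsilon=\int_\Omega U_{\epsilon,a}e^w .
$$
Put $\Lambda=\epsilon^2\ln(1/\epsilon^2)$. Taylor expansion about $a$ gives
$$
Z_\epsilon=1-\alpha\Lambda+O(\epsilon^2), \tag{11}
$$
and $\int\chi\,d(n_\epsilon-\delta_a)=O(\Lambda)$ for smooth $\chi$. Since $n_\epsilon=O(\epsilon^2)$ near the wall, the bound for $\chi=z^k$ is $O(\Lambda/k)$, uniformly in $k$. Therefore $R(n_\epsilon-\delta_a)=O(\Lambda^2)$.

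Expanding the quadratic form $R$ about $\delta_a$ shows that the spreading changes $F-\alpha L$ by exactly
$$
-K(n_\epsilon)+\int wn_\epsilon-2R(n_\epsilon-\delta_a).
$$
On the whole plane, $2\int U_{\epsilon,a}(z')\ln|z-z'|=\ln(\epsilon^2+|z-a|^2)$. It follows that
$$
K(n)=\int n\ln\frac{n}{U_{\epsilon,a}}+2\iint(n-U_{\epsilon,a})(z)\,(n-U_{\epsilon,a})(z')\ln|z-z'| .
$$
The last term is nonpositive because $n-U_{\epsilon,a}$ is neutral. Hence $K(n_\epsilon)\le\int wn_\epsilon-\ln Z_\epsilon$.

The spreading changes $L$ by $O(\Lambda)$. We restore $L$ with the deformation of Sec. III B, taking $t=O(\Lambda)$. At the spread state the first $t$-derivative of $F-\alpha L$ is $O(\Lambda)$, by Eq. (8), and the second derivative is uniformly bounded. The corrected state therefore has the original angular momentum and
$$
F\ \ge\ F(\delta_a,\mu)+\ln Z_\epsilon-O(\Lambda^2). \tag{12}
$$

We claim that *no condensate with $L\le0$ consists of two points*.

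For $L<0$, Eq. (9) gives $\alpha>0$. The conjugate pair satisfies Eqs. (8) and (10) with multiplier $-\alpha$. By Eqs. (11) and (12), spreading the negative cluster then raises $F$, which contradicts maximality.

For $L=0$ we have $b=-a$ and $\alpha=0$, and
$$
F=2+4\ln\frac{2a(1-a^2)}{1+a^2}.
$$
This is largest at $a^2=\sqrt5-2$, which is the point dipole of Ref. [4]. Here the $\epsilon^2$ term of $Z_\epsilon$ decides. We have $e^w=|h|^2$, where
$$
h=C(z-a)^2g^2,\qquad g=\frac{(1-az)(z+a)}{(z-a)(1+az)},
$$
the real constant $C$ is fixed by $h(a)=1$, and $h'(a)=0$ by Eq. (10). The mean of $|h|^2$ on the circle $|z-a|=d$ is thus $1+O(d^4)$, and
$$
\lim_{\epsilon\to0}\frac{Z_\epsilon-1}{\epsilon^2}=\lim_{d\to0}\left[\frac{C^2}{\pi}\int_{\Omega\cap\{|z-a|>d\}}|g|^4-\frac1{d^2}\right]=C^2\sum_{k\ne-1}\frac{g_k^2}{k+1}. \tag{13}
$$
Here $g^2=\sum_{k\in\mathbb Z}g_ke^{ik\theta}$ on the unit circle, with real $g_k$. The last equality is the area formula for a primitive of $g^2$, which is single valued because $g^2$ has no residue.

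On the unit circle,
$$
g=\frac{1-i\tau\sin\theta}{1+i\tau\sin\theta},\qquad \tau=\frac{2a}{1-a^2}.
$$
Thus $\sum g_k^2=1$ and $g_{-k}=(-1)^kg_k$. The absence of a residue gives $g_{\pm1}=0$. With $q=(1+\tau^2)^{-1/2}=(\sqrt5-1)/2$, averaging over $\theta$ gives
$$
g_0=1-4q+4q^3=2\sqrt5-5<-\tfrac12 .
$$
Consequently
$$
\sum_{k\neq-1}\frac{g_k^2}{k+1}=g_0^2-\sum_{k\ge2}\frac{2g_k^2}{k^2-1}\ \ge\ g_0^2-\frac{1-g_0^2}{3}>0 .
$$
By Eq. (12), spreading one cluster raises $F$ at fixed $L=0$. The conjugate of the new state is admissible in Eq. (6), so the point dipole is not a condensate. This proves the claim.

### D. Non-rotating condensates

We next show that *a condensate with $\alpha=0$ must be $(\delta_0,n_*)$.* Two points are excluded by Eq. (9) and Sec. III C, so $\mu=n$ is a density. We convert the boundary condition into a complex differential equation, in the spirit of Amick and Toland's treatment of the Benjamin-Ono equation [18].

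By Eq. (7), $u=\ln n$ solves $\nabla^2u=-8\pi e^u$ away from $a$ and equals $\gamma$ on the wall. It is real analytic up to the wall [19]. The equation implies that
$$
W=\tfrac14u_z^2-\tfrac12u_{zz}
$$
is holomorphic away from $a$.

Put $t=z-a$. Then $u=4\ln|t|-w+\text{const}$, with $\nabla w(a)=0$ and $\nabla^2w=O(|t|^4)$. Hence $w_z=w_2t+w_3t^2+O(|t|^3)$ for constants $w_2,w_3$, and substitution gives
$$
W=\frac2{t^2}-\frac{w_2}2+O(t^2). \tag{14}
$$

Define $s(\theta)=\tfrac14\partial_ru|_{r=1}$ and $\kappa=\pi e^\gamma>0$. In terms of the Poisson kernel $P_z(\theta)$, normalized to mean one,
$$
s=P_a-\int P_z\,n(z).
$$
So $s$ has mean zero. Evaluating $W$ on the wall, where $u$ is constant, gives
$$
z^2W=\kappa+s^2+s+i\,\frac{ds}{d\theta}. \tag{15}
$$
The function $y=\exp(-i\int_0^\theta s)$ is single valued on the circle. By Eq. (15), its analytic continuation solves
$$
y''=\left(W-\frac{\kappa}{z^2}\right)y,\qquad s=-\frac{zy'}{y}. \tag{16}
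$$

*The case $a=0$.* The only singularity of Eq. (16) is a regular singular point at the origin. The single-valued solution $y$ must have an integer leading exponent $j$ there, with $j(j-1)=2-\kappa$. Since $\kappa>0$, this forces $\kappa=2$. The mean of Eq. (15) states that $2-\kappa$ is the mean of $s^2$, so $s\equiv0$. Thus $u$ has the same Cauchy data on the wall as $\ln n_*$, which solves the same equation. By analyticity, $n=n_*$.

*The case $a>0$.* By Sec. III B, $s$ is even and $ds/d\theta<0$ on $(0,\pi)$. Write $s=\sum_{k\ge1}s_k(z^k+z^{-k})$ on the circle. Equation (14) shows that the coefficients of $z$ and $z^{-1}$ in $z^2W$ are $0$ and $4a$. Comparison with Eq. (15) gives
$$
\sum_{k\ge1}s_ks_{k+1}=0,\qquad s_1=2a. \tag{17}
$$

Continue $y$ and $s$ into the upper half-disc by Eq. (16). Appendix C proves the following properties.

- $s$ is holomorphic in the upper half-disc, with $\mathrm{Im}\,s\le0$.
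- $s$ is real and meromorphic along $(-1,0)\cup(a,1)$.
- $\mathrm{Im}\,s<0$ on $(0,a)$, and $(z-a)s\to a$ as $z\to a$.

The map $\zeta=z+1/z$ takes the upper half-disc onto the lower half-plane. As a function of $\zeta$, $s$ is therefore a Pick function, analytic across $[-2,2]$. Writing its Nevanlinna representation with poles at $\zeta=x+1/x$ gives
$$
s(z)=\int_{-1}^1\left[\frac1{z-x}+\frac{z}{1-xz}\right]d\nu(x),\qquad s_k=\int x^{k-1}d\nu, \tag{18}
$$
with a finite positive measure $\nu$. There is no additive constant because $s$ has mean zero.

By Eq. (17), $\nu$ has total mass $2a$. It has an atom of mass $a$ at $a$, and positive mass on $(0,a)$. Outside $[0,a]$ it consists of atoms at the zeros $b$ of $y$, each with mass $\mathrm{Res}_b\,s=-b$. Positivity forces $b<0$, and the total mass then forces $|b|<a$.

So $\nu'=\nu-a\delta_a$ has mass $a$ and is carried by $(-a,a)$. It follows that
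$$
s_k=a^k+\int x^{k-1}d\nu'>0\qquad\text{for every }k\ge1 .
$$
This contradicts Eq. (17). Hence $a=0$, as claimed.

### E. Dependence on angular momentum

By Eq. (8), each condensate at $L$ gives
$$
\Phi_+(L')\ge\Phi_+(L)+\alpha(L'-L)-O\big((L'-L)^2\big). \tag{19}
$$
So $\Phi_+$ is also lower semicontinuous, and hence continuous on $(-1,1)$. It tends to $-\infty$ at both ends and therefore has a maximum.

At any local maximum, Eq. (19) forces $\alpha=0$. By Sec. III D the only local maximum is then at $L=-L_*$. It follows that $\Phi_+$ increases strictly on $(-1,-L_*]$ and decreases strictly on $[-L_*,1)$. Using Eq. (19) and Sec. III D once more, every condensate has
$$
\alpha>0\quad\text{if }L<-L_*,\qquad\qquad\alpha<0\quad\text{if }L>-L_* . \tag{20}
$$
Since $\phi n_*=\ln[3/(2+r^6)]$, the maximum value is
$$
F(\delta_0,n_*)=1-\ln6+6\int_2^3\frac{\ln x}{x^2}\,dx=2+\ln\frac4{27}.
$$

We also have
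$$
\Phi_+(-L)>\Phi_+(L)\qquad(0<L<1). \tag{21}
$$
For $L\le L_*$ this follows from monotonicity. For $L>L_*>0.7$, the constraint gives $|a|^2\ge L$, so $\Phi_+(L)\le2+2\ln(1-L)$. The trial state $a=0$, $n=(j/\pi)r^{2j-2}$ with $j=L/(1-L)$ gives $\Phi_+(-L)\ge2-\ln j-3/j$. The difference is at least
$$
-\ln[L(1-L)]-\frac{3(1-L)}L\ \ge\ \ln4-\frac97>0 .
$$

We now return to finite energy. By conjugation we may take $L\le0$, so that every condensate at $L$ has a diffuse second component. The states in Eq. (12) then have an energy that is continuous in $\epsilon$ and diverges as $\epsilon\to0$. By Appendix A, equilibria therefore exist at all large $E$. Equation (12) also gives
$$
\liminf_{E\to\infty}\,[S(E,L)+2E]\ge\Phi_+(L).
$$

Consider a weak limit of equilibria with $E\to\infty$. At least one component is a point mass, since otherwise both entropies, and hence $E$, would stay bounded. By semicontinuity, the limit has $F\ge\Phi_+(L)$. By Eqs. (6) and (21), it has $F\le\Phi_+(L)$. Hence
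$$
\Phi(L)=\Phi_+(-|L|),
$$
and the limit is a condensate $(\delta_a,n)$, or possibly its conjugate when $L=0$.

If $L$ is left free, the same argument shows that the limit maximizes $\Phi$. This proves (i) and (ii), apart from the uniform convergence, which is obtained next.

## IV. Thermodynamics at high energy

Fix $L\le0$, and take a sequence of equilibria converging weakly to a condensate $(\delta_a,n)$ with multiplier $\alpha_\infty$. Up to conjugation and rotation, every sequence with $E\to\infty$ has such a subsequence. It therefore suffices to prove the remaining estimates along subsequences of this kind.

### A. Profile of the collapsing cluster

The three terms of $F$ are upper semicontinuous and their sum converges to its value at the limit, so each term converges. Hence the entropy of $n_-$ converges to that of $n$. Together with weak convergence, this gives $n_-\to n$ in $L^1$ [20].

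Along a subsequence, both $\ln n_-=\beta\psi+\alpha r^2+\gamma_-$ and $\psi$ converge almost everywhere. The functions $\phi\delta_a-\phi n$, $r^2$ and $1$ are linearly independent, so comparison with Eq. (7) gives
$$
\beta\to-2,\qquad\alpha\to\alpha_\infty,\qquad\gamma_-\to\gamma .
$$

The potential $\phi n_-$ is uniformly bounded and $\phi n_+\ge0$. Equation (3) therefore bounds $n_-$ and $\gamma_+$ from above, and $\phi n_-$ is bounded in $C^{1,1/2}$.

The mass of $n_+$ outside any neighbourhood of $a$ tends to zero. Jensen's inequality, used as in Appendix A, then bounds $e^{2|\beta|\phi n_+}$ in $L^1$ away from $a$. So $n_+$ is bounded in $L^2$ away from $a$, and consequently $\phi n_+$ is uniformly bounded away from $a$.

We use the following theorem of Li [21]. Let a sequence solve $-\nabla^2v=He^v$ on discs of fixed radius, with $H$ uniformly Lipschitz and converging uniformly to a positive function. Suppose that $v$ has bounded oscillation on the boundary and a divergent maximum at the centre $a'$, and that $He^v$ concentrates there with bounded mass. Then $v-\ln U_{\epsilon,a'}$ is uniformly bounded, where $\epsilon^{-2}=e^{v(a')}$.

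The bounds above verify these hypotheses for $v=|\beta|\phi n_++\gamma_+$, with $a'\to a$. Since $n_+n_-$ is constant in space, we obtain throughout $\Omega$
$$
n_+\asymp U_{\epsilon,a'},\qquad n_-\asymp(\epsilon^2+|z-a'|^2)^2. \tag{22}
$$
It follows that $|\nabla\psi|\le C/(\epsilon+|z-a'|)$, so $n_-$ is uniformly Lipschitz. Thus $n_-\to n$ uniformly, which completes (i), and $\phi n_-\to\phi n$ in $C^2$ near $a$.

Equation (22) gives $S=\ln\epsilon^2+O(1)$, while $S=-2E+O(1)$. Therefore
$$
\epsilon\asymp e^{-E},\qquad \ell^2\asymp\Lambda\asymp Ee^{-2E}.
$$

### B. Inverse temperature

Write
$$
\ln n_+=-2|\beta|\int n_+(z')\ln|z-z'|+\tilde w+\text{const}.
$$
By the preceding estimates, $\tilde w$ is uniformly Lipschitz on $\Omega$ and converges to $w$ in $C^2$ near $a$. Let $c=a'+O(\epsilon)$ be the centroid of $n_+$, and put $M=\int(z-c)^2n_+$.

Integrate $(z-c)^j\partial_zn_+$ by parts, and symmetrize the double integral coming from the logarithm. The boundary terms are $O(\epsilon^2)$. For $j=3$ we use $\int|z-c|^3n_+=O(\epsilon^2)$ and find
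$$
-3M=-|\beta|M+O(\epsilon^2),
$$
so $M=O(\epsilon^2)$. For $j=1$ we find
$$
\frac{|\beta|}2-1=\int(z-c)\,\tilde w_z\,n_++O(\epsilon^2)=w_{zz}(a)M+\tfrac14\nabla^2w(a)\,\ell^2+o(\ell^2).
$$
By Eq. (10), this says $\beta+2=[2\alpha_\infty+o(1)]\ell^2$. Together with Eq. (20), it proves (iii).

### C. Specific heat

Let $|L|<L_*$, so that $|\beta|/2-1\asymp\Lambda\gg\epsilon^2$. Consider the states $n_\pm(1+t\eta_\pm)$, with bounded $\eta_\pm$ that preserve both normalizations and $L$. The first variation of $S-\beta E$ vanishes. The second variation is
$$
Q=-\int n_+\eta_+^2-\int n_-\eta_-^2+|\beta|\langle\delta\sigma,\delta\sigma\rangle,\qquad\delta\sigma=n_+\eta_+-n_-\eta_- .
$$
We find a direction with $Q>0$ by Hersch's method [22].

Let $X_1,X_2,X_3$ be the components of the inverse stereographic projection of $(z-c')/\epsilon'$. They satisfy
$$
\sum_iX_i^2=1,\qquad\sum_i\int_{\mathbb C}|\nabla X_i|^2=8\pi .
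$$
Hersch's lemma provides $c'$ and $\epsilon'$ such that $\int X_in_+=0$ for all $i$. Necessarily $\epsilon'\asymp\epsilon$ and $c'-a'=O(\epsilon)$. Otherwise Eq. (22) would make the image of $n_+$ concentrate at one point of the sphere. For any Lipschitz $\chi$, subtracting $\chi(a')$ gives
$$
\int\chi X_in_+=O(\epsilon\,\|\nabla\chi\|_\infty). \tag{23}
$$

Let $h_i$ be the harmonic extension of the boundary values of $X_i$. Its gradient is $O(\epsilon)$, and subtracting it from $X_i$ lowers the Dirichlet integral. For every $\chi$ vanishing on the wall,
$$
\langle\mu,\mu\rangle\ge2\int\chi\,d\mu-\frac1{4\pi}\int|\nabla\chi|^2 .
$$
Taking $\mu=X_in_+$ and $\chi=(X_i-h_i)/2$, and using Eq. (23), we obtain
$$
\sum_i\langle X_in_+,X_in_+\rangle\ge\tfrac12-O(\epsilon^2).
$$

Choose $\eta_+=X_i$. By Eq. (23) this changes $L$ at a rate $O(\epsilon)$. We cancel the change by taking $\eta_-$ to be an $O(\epsilon)$ multiple of $r^2-\int r^2n_-$. This alters $Q$ by $O(\epsilon^2)$, again by Eq. (23). The three resulting values of $Q$ satisfy
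$$
\sum_iQ_i\ \ge\ \frac{|\beta|}2-1-O(\epsilon^2)>0 .
$$

Some admissible direction therefore has $Q>0$. The first variations of $E$ and $L$ are linearly independent, since otherwise $\sigma$ would be constant and hence zero. After a small perturbation we may thus assume that $dE/dt\neq0$ in this direction. Then, for $E'$ near $E$,
$$
S(E',L)\ge S(E,L)+\beta(E'-E)+c_E(E'-E)^2,\qquad c_E>0. \tag{24}
$$

Equation (24) holds at every large $E$. So $S(\cdot,L)$ minus an affine function has no local maximum at high energy. This difference is upper semicontinuous by Appendix A, so on a compact interval it attains its maximum, and does so only at an endpoint. This is strict convexity, and (iv) is proved.

## V. Discussion and conclusions

### A. High-energy phases

The phases for $L\ge0$ are listed below. Those for $L<0$ follow by conjugation.

| Angular momentum | Collapsing species | Limit pattern | Approach of $\beta$ to $-2$ |
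|---|---|---|---|
| $L=0$ | either one | rotating | from below |
| $0<L<L_*$ | negative | rotating | from below |
| $L=L_*$ | negative | stationary, Eq. (1) | side not determined here |
| $L_*<L<1$ | negative | rotating, in the reverse sense | from above |

For $|L|<L_*$, Eq. (24) and convexity show that $\beta$ increases strictly with $E$ at high energy. The specific heat $-\beta^2\,\partial E/\partial\beta$ is therefore negative wherever it is defined. These equilibria do not maximize $S-\beta'E$ at fixed $L$ for any $\beta'$, so they have no canonical counterpart. At $L=0$ this disproves the ensemble equivalence suggested in Ref. [4], and reverses the sign of the high-energy specific heat found there.

### B. Symmetries and order parameter

The dipole of Ref. [4] is invariant under conjugation combined with a rotation by $\pi$. No equilibrium at high energy has this symmetry, because one density stays bounded and the other does not. The symmetric dipole phase must therefore end at a finite energy.

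The multiplier $\alpha$, which sets the rotation rate, is an order parameter for this second symmetry breaking. It vanishes in the symmetric phase and stays away from zero at high energy, even though $L=0$. Conjugate equilibria have opposite $\alpha$, and varying each of them at fixed energy gives
$$
S(E,L)\ge S(E,0)+|\alpha||L|-O(L^2).
$$
At high energy the entropy thus has a corner along $L=0$. This is a first-order line, across which the two species exchange roles.

### C. Conclusions

In the mean field theory of neutral vortices in a disc, supercondensation involves exactly one species at every angular momentum. The temperature overshoots its limiting value and the specific heat is negative throughout $|L|<L_*$. The description of the onset of clustering in Ref. [4] is unaffected.

Our proofs take the mean field limit before the high-energy limit, and they neglect vortex cores. They do not give the energy at which the symmetric dipole is lost, or the order of that transition in $E$. Determining that energy would show whether the asymmetric phase is within reach of condensate experiments.

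## Appendix A: Compactness

Suppose that a probability density $n$ gives mass at most $m$ to every disc of radius $d<1$. Put
$$
T(z)=\int n(z')\ln_+\frac d{|z-z'|}.
$$
For $p>0$ with $pm<2$, Jensen's inequality, as used by Brezis and Merle [23], gives
$$
e^{pT(z)}\le1+\frac1m\int_{|z-z'|<d}\left(\frac d{|z-z'|}\right)^{pm}n(z').
$$
Integrating in $z$ and applying the Gibbs variational inequality, we find
$$
p\int Tn\le\int n\ln(\pi n)+\ln\left[1+\frac{2d^2}{m(2-pm)}\right]. \tag{A1}
$$

Densities of bounded entropy are uniformly integrable, and $\int n\ln(\pi n)$ is weakly lower semicontinuous. This gives compactness. For such densities we may let $m\to0$ as $d\to0$, with $m\ge d^2$ and $p=1/m$. Equation (A1) then shows that the contribution of close pairs to the logarithmic energy vanishes uniformly. The energy is therefore weakly continuous on these sets. For the cross term, apply Eq. (A1) to $(n_++n_-)/2$.

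The potentials of such densities are uniformly bounded, by $\phi\le2\ln(2/|z-z'|)$ and Young's inequality $n\ln(1/x)\le n\ln n-n+1/x$.

Now let $n_k$ converge weakly with $K(n_k)$ bounded. If the limit is a point mass, lower semicontinuity of $K$ follows from $K\ge0$. Otherwise there are $d>0$ and $m<1$ that work for all large $k$. Choosing $2<p<2/m$ in Eq. (A1) gives
$$
K(n_k)\ge\Big(1-\frac2p\Big)\int n_k\ln(\pi n_k)-C .
$$
The entropy is then bounded, and $K$ is again lower semicontinuous along the sequence.

Finally, $R$ is a sum of nonnegative continuous terms, and $\langle n_+,n_-\rangle$ has a nonnegative lower semicontinuous kernel. Both are lower semicontinuous. This proves the three facts of Sec. III A.

## Appendix B: Multipliers at finite energy

Let $n^0_\pm\propto e^{\mp\alpha_0r^2}$ maximize the entropy at given $L$ with no energy constraint. Consider an equilibrium whose energy $E$ exceeds that of $n^0$.

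Any state with the same $L$ and energy at least $E$ can be mixed with $n^0$ until its energy equals $E$. By concavity, this does not lower its entropy. Moreover, $\int\psi\sigma'=2E$ implies that $\sigma'$ has energy at least $E$. The equilibrium therefore also maximizes $S$ under the two linear constraints
$$
\int\psi\sigma'=2E,\qquad\int r^2\sigma'=L .
$$
If $(2E,L)$ is interior to the convex set of attainable values of these integrals, the concave value function has a supergradient $(\beta,\alpha)$ there. The Gibbs variational principle then gives Eq. (3).

Otherwise there is a supporting line. Then some $\chi=p\psi+qr^2$, with $(p,q)\neq0$, is constant almost everywhere on each of the sets $\{n_\pm>0\}$. Since $\sigma\in L\log L$, we have $\psi\in W^{2,1}_{\rm loc}$. So $\nabla^2\chi=0$ almost everywhere on these sets, that is, $\pi p\sigma=q$. This forces $p\neq0$, and $\sigma$ takes only the values $q/(\pi p)$ and $0$. Neutrality gives $\sigma=0$, contradicting $E>0$.

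## Appendix C: Sign of $\mathrm{Im}\,s$

We use the setting of Sec. III D with $a>0$, and let $\Omega^+$ be the upper half-disc. The function $W$ is real on the real axis. Since $s$ is even with mean zero, $y(\pm1)=1$ and $y'(\pm1)$ is real. Hence $y$ is real on $[-1,0)$ and on $(a,1]$.

Put $\rho=\ln r$, $Y=z^{-1/2}y$ and $V=z^2W-\kappa+\frac14$. Equation (16) becomes $Y_{\rho\rho}=VY$, with $V(0)=\frac14-\kappa<\frac14$. Define
$$
J=\mathrm{Im}(\bar YY_\rho)=-|Y|^2\,\mathrm{Im}\,s .
$$
Since $Y$ is holomorphic in $\rho+i\theta$,
$$
J_\rho=|Y|^2\,\mathrm{Im}\,V,\qquad J_{\rho\rho}+J_{\theta\theta}=4\,\mathrm{Im}(V\bar Y_\rho Y). \tag{C1}
$$
The second expression equals $-4VJ$ wherever $V$ is real. We show that $J\ge0$.

*Real values of $V$.* On the upper semicircle $\mathrm{Im}\,V=ds/d\theta<0$, and on the lower one $\mathrm{Im}\,V>0$. For real $v\ne V(\pm1)$, the winding number of $V-v$ around the circle is therefore
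$$
\mathbf 1_{v>V(1)}+\mathbf 1_{v<V(-1)}-1 .
$$
The only pole of $V$ is the double pole at $a$. So $V=v$ has exactly $1+\mathbf 1_{v>V(1)}+\mathbf 1_{v<V(-1)}$ solutions in the disc.

Let $v>V(0)$. Since $V\to+\infty$ at $a$ along the real axis, there is a solution in $(0,a)$. There is another in $(a,1)$ if $v>V(1)$, and another in $(-1,0)$ if $v<V(-1)$. These exhaust the count. The open mapping theorem covers the two excluded values of $v$. Hence
$$
z\in\Omega^+\text{ and }V(z)\in\mathbb R\quad\Longrightarrow\quad V(z)\le V(0). \tag{C2}
$$

*Boundary values of $J$.* We have $J=0$ on the semicircle and on $(-1,0)\cup(a,1)$.

By Eq. (14), the coefficient in Eq. (16) is $2/t^2+\text{const}+(2\kappa/a^3)t+O(t^2)$ near $a$. The Frobenius method gives
$$
y=A\left[t^{-1}G_1(t)+\lambda t^2G_2(t)\ln t\right]+Bt^2G_2(t),\qquad\lambda=\frac{2\kappa}{3a^3}>0 .
$$
Here $A$ and $B$ are real, and $G_1,G_2$ are real power series with $G_1(0)=G_2(0)=1$.

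If $A=0$, then $y$ is also real on $(0,a)$, and by reflection it is single valued around the origin. Its exponent there would be an integer $j$ with $j(j-1)=-\kappa<0$, which is impossible. So $A\ne0$.

On $(0,a)$ we have $\ln t=\ln|t|+i\pi$, and constancy of the Wronskian gives
$$
J=\mathrm{Im}(\bar yy')=3\pi\lambda A^2>0 .
$$

Near $a$ we can write $s=a/t+\tilde s$. The remainder $\tilde s$ is $C^1$ up to the real axis and has $\mathrm{Im}\,\tilde s\le0$ on it. Therefore $\mathrm{Im}\,s\le(C-a/|t|^2)\,\mathrm{Im}\,t$, and $J\ge0$ near $a$.

Near the origin $V=V(0)+O(z^2)$, and the exponents $\pm\sqrt{V(0)}$ of $Y$ have real parts smaller than $\frac12$ in modulus. Hence $J-J_0\to0$ uniformly as $r\to0$, where $J_0$ is formed from the leading Frobenius terms. These terms solve $Y_{\rho\rho}=V(0)Y$. By Eq. (C1), $J_0$ depends only on $\theta$ and solves $J_0''=-4V(0)J_0$. Since $J_0(0)>0$, $J_0(\pi)=0$ and $4V(0)<1$, we have $J_0\ge0$ on $[0,\pi]$.

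*Maximum principle.* Choose $0<\omega<1$ with $\omega^2>4V(0)$. The function $\chi=\cos[\omega(\theta-\pi/2)]$ is positive on $[0,\pi]$.

Suppose that $J$ is negative somewhere. By the boundary estimates, $J/\chi$ attains a negative minimum $-c$ at a point of $\Omega^+$, and $Y\ne0$ there. The function $J+c\chi\ge0$ vanishes at that point. Its $\rho$-derivative is zero, so $V$ is real there by Eq. (C1). Its Laplacian is nonnegative, so $c\chi(4V-\omega^2)\ge0$. This gives $V>V(0)$, contradicting Eq. (C2).

Hence $J\ge0$, and $\mathrm{Im}\,s\le0$ away from the poles of $s$. Since $\mathrm{Im}\,s$ would change sign around a pole, there are none in $\Omega^+$. This proves the properties used in Sec. III D.
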